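\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}
\newcommand{\irr}{\chi'_{\rm irr}}

\begin{document}
\title{On decomposing bipartite graphs into few locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{locally irregular} if no edge joins two vertices of equal degree.
Przyby{\l}o asked whether the edges of every connected bipartite graph other than a path of odd length
can be partitioned into three locally irregular subgraphs. The best bound known so far was seven.
We prove that five subgraphs always suffice, and that four suffice if the minimum degree is at least $2$,
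or more generally if one vertex class contains no leaf adjacent to a vertex of degree $2$.
We also answer the question in the affirmative for all graphs of even size in which the degrees in one
vertex class have the same parity. Three is best possible for these graphs, and our examples answer a question of
Lu\v{z}ar, Przyby{\l}o and Sot\'ak in the negative.
It follows that every graph $G$ that has a decomposition into locally irregular subgraphs has one into at most
$3\chi(G)$ of them. For planar graphs this lowers the known bound from $15$ to $12$.
\end{abstract}

\maketitle

\section{Introduction}
Graphs in this paper are finite and simple.
A graph is \emph{locally irregular} if the two ends of each of its edges have different degrees,
and an edge colouring is \emph{locally irregular} if each colour class forms such a graph.
A graph $G$ that has such a colouring is \emph{decomposable}, and $\irr(G)$ is then the least number of colours needed.
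These notions were introduced by Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}
in connection with the 1-2-3 Conjecture~\cite{KLT}, which has since been proved by Keusch~\cite{Keusch}.
They determined all graphs that are not decomposable (the only connected bipartite ones are the paths of odd length)
and conjectured that three colours suffice for all others.
Sedlar and \v{S}krekovski~\cite{SS1} found one graph, the \emph{bow-tie}, that needs four,
and the conjecture now has the following form~\cite{SS2}.

\begin{conjecture}\label{conj}
Every connected decomposable graph $G$ other than the bow-tie satisfies $\irr(G)\leq 3$.
\end{conjecture}

Przyby{\l}o~\cite{P} proved this for graphs of minimum degree at least $10^{10}$.
He closed his paper with two problems: whether the conjecture holds for bipartite graphs,
and whether $\irr$ is bounded at all.
The second was solved by Bensmail, Merker and Thomassen~\cite{BMT} with the bound $328$.
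This was lowered to $220$ by Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS}, and recently to $18$ by
Lintzmayer, Mota, Sambinelli and dos Santos~\cite{LMSS}.

The first problem is open, and all three general bounds rest on partial solutions of it.
For decomposable bipartite graphs the bound $10$ was proved in~\cite{BMT}.
The best bound to date is $7$, or $6$ for connected graphs of even size~\cite{LPS}.
The central case is that of \emph{semi-even} graphs, that is, bipartite graphs in each component of which
one vertex class has only vertices of even degree. For these the best known bound is $4$~\cite{LPS}.
Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a decomposable bipartite graph. Then $\irr(G)\leq 5$.
If one vertex class of $G$ contains no leaf adjacent to a vertex of degree $2$,
and in particular if $\delta(G)\geq 2$, then $\irr(G)\leq 4$.
\end{theorem}

Thus Przyby{\l}o's first problem is not settled here in full. We do settle it, however, in the semi-even case.

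\begin{theorem}\label{parity}
Let $G$ be a connected bipartite graph of even size in which all degrees in one vertex class have the same parity.
Then $\irr(G)\leq 3$. In particular, $\irr(G)\leq 3$ for every semi-even graph $G$.
\end{theorem}

This also improves the bound $4\chi(G)-1$ from~\cite{LMSS} and the bound $15$ for planar graphs from~\cite{BDN}.

\begin{corollary}\label{chromatic}
Every decomposable graph $G$ satisfies $\irr(G)\leq 3\chi(G)$. If $G$ is planar, then $\irr(G)\leq 12$.
\end{corollary}

As in~\cite{BMT}, we colour most edges with a single colour, in which the two vertex classes receive degrees of
different parities, and use two more colours on a forest.
A global parity condition may fail, and then one vertex has to be left out of the first colour.
The bulk of the work is to choose this vertex so that no further colour is needed.
We take a vertex whose closed neighbourhood is nearly non-separating, an idea used by Thomassen, Wu and Zhang~\cite{TWZ}
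for edge weightings, and we recolour paths in the way used in~\cite{LPS} for subdivided graphs.
The second ingredient is that a single star forest can correct the degree parities in one vertex class.
It replaces the two colours spent on this in~\cite{BMT,LPS}, as well as the extra colour spent there on graphs of odd size.

Theorem~\ref{parity} is best possible. It was asked in~\cite{LPS} whether two colours suffice for every connected
semi-even graph other than a cycle of length $2$ modulo $4$. They do not.
Take an edge $uv$ and join $u$ to $v$ by an odd number of internally disjoint paths of length $5$
(these graphs are among the odd multi-cacti of~\cite{TWZ}). The result is bipartite and all its degrees are even.
Consider a locally irregular colouring with two colours, and let $e_1,\ldots,e_5$ be the consecutive edges of one of the paths.
Each of $e_2$ and $e_4$ has the colour of exactly one edge adjacent to it.
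Hence $e_1$ and $e_5$ both differ in colour from $e_3$, and so have the same colour.
Therefore $u$ and $v$ have equal degrees in both colours, which is impossible because of the edge $uv$.

Throughout, the vertex classes of a bipartite graph are called $A$ and $B$, and subgraphs are often identified with their edge sets.
Given an edge colouring, $d_i(v)$ is the number of edges of colour $i$ at $v$.
An edge $uv$ of colour $i$ is \emph{safe} if $d_i(u)\neq d_i(v)$.
A \emph{branch vertex} is a vertex of degree at least $3$.
A \emph{leg} of a forest is a path from a leaf to a branch vertex whose inner vertices have degree $2$.
We write $N[v]$ for the closed neighbourhood of $v$.

\section{Tools}
The first fact is standard. It follows by pairing up the vertices of $X$ and taking the symmetric difference of paths joining the pairs.

\begin{lemma}\label{join}
If $X$ is a set of an even number of vertices of a connected graph, then the graph contains a forest
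whose set of odd-degree vertices is $X$.
\end{lemma}

We quote three known results. The last two are needed only for Corollary~\ref{chromatic}.

\begin{theorem}[\cite{BBPW}]\label{trees}
Every decomposable tree $T$ satisfies $\irr(T)\leq 3$.
\end{theorem}

\begin{theorem}[\cite{BMT}]\label{oddsize}
Every connected decomposable graph $G$ of odd size contains a locally irregular subgraph $L$
such that all components of $G-E(L)$ have even size.
\end{theorem}

\begin{theorem}[\cite{LMSS}]\label{partite}
If all components of a graph $G$ have even size, then $G$ can be decomposed into a semi-even forest and at most
$\chi(G)-1$ semi-even graphs.
\end{theorem}

Call a bipartite graph \emph{admissible} if every vertex of $A$ either has even degree or is a leaf adjacent to a branch vertex.
The next lemma refines the fact, proved in~\cite{BMT}, that two colours suffice for semi-even forests.

\begin{lemma}\label{forest}
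Every admissible forest has a locally irregular colouring with colours $2$ and $3$ such that:
\begin{itemize}
\item[{\rm (F1)}] at each vertex of $A$, all edges have the same colour;
\item[{\rm (F2)}] for $b\in B$, each of $d_2(b)$ and $d_3(b)$ is odd or zero, unless $b$ is the only branch vertex of its
component, in which case all edges at $b$ have the same colour;
\item[{\rm (F3)}] if a leg ends at $b\in B$ with an edge of colour $i$, then $d_i(b)\geq 3$.
\end{itemize}
\end{lemma}

\begin{proof}
We root each non-trivial component as follows. If it has a branch vertex in $A$, or has only one branch vertex,
this vertex is the root. If it has several branch vertices, all in $B$, the root is a vertex of $A$ on the path between two of them.
If it has none, the root is any vertex of $A$.

Give colour $2$ to all edges at the root and proceed downwards.
At a vertex of $A$, the edges to the children receive the colour of the edge to the parent.
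At a vertex of $B$ they do so if the number of children is even, and otherwise they all receive the other colour.
This gives (F1) and (F2). At a branch vertex of $B$, the colour of the edges to the children appears at least three times.
If this vertex is not the root, then there is another branch vertex on the side of its parent,
so every leg ending at it arrives through a child. This gives (F3).

Let $ab$ be an edge of colour $i$ with $a\in A$. If $a$ is a leaf, then $ab$ is safe by (F3).
If $b$ is the only branch vertex of its component, then $d_i(b)\geq 3>d_i(a)$.
In all other cases $d_i(a)$ is even and $d_i(b)$ is odd. $\Box$
\end{proof}

\section{Three colours}\label{three}
\subsection{Notions}
A bipartite graph $H$ is \emph{almost even} if it is admissible and no two leaves in $A$ have a common neighbour.
An edge at a leaf of $A$ is then a \emph{whisker}, and its end in $B$ is \emph{marked}.
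Let $H^\circ$ be obtained from $H$ by deleting the leaves of $A$. In this section we prove the following.

\begin{theorem}\label{core}
Every almost even graph $H$ has a locally irregular colouring with colours $1$, $2$ and $3$
in which every $a\in A$ with $d_1(a)>0$ satisfies one of the following:
\begin{itemize}
\item[{\rm (i)}] $d_1(a)$ is even, and for every edge $ab$ of colour $1$ the number $d_1(b)$ is odd or smaller than $d_1(a)$;
\item[{\rm (ii)}] $d_1(a)=1$ and $d_H(a)\leq 2$.
\end{itemize}
\end{theorem}

We shall select a subgraph $W$ of $H$, colour it with $2$ and $3$, and give colour $1$ to the remaining edges.
Let $W_0$ be a subgraph of $H^\circ$ in which all vertices of $A$ have even degree.
A vertex $b\in B$ is \emph{settled} if an odd number of the edges of $H$ at $b$ lie outside $W_0$.
The \emph{completion} of $W_0$ is obtained by adding every whisker that is the only edge outside $W_0$ at its marked vertex.

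\begin{observation}\label{settled}
The completion $W$ of $W_0$ is admissible. If the edges outside $W$ are coloured $1$,
then every edge of colour $1$ at a settled vertex is safe.
\end{observation}

Indeed, a marked vertex whose whisker was added has all its edges in $W$, and so is a branch vertex of $W$.
Let $ab$ have colour $1$, with $b$ settled. Then $d_1(b)$ is odd, and either $d_1(a)$ is even,
or $ab$ is a whisker and $d_1(b)\geq 3$.

\subsection{A forest with one extra vertex}
Let $W$ be an admissible graph, and let $r\in B$ be a vertex of degree $k$ such that $W-r$ is a forest.
Let $W'$ be the forest obtained by replacing $r$ with $k$ leaves, the \emph{copies} of $r$, one on each edge at $r$.
An edge at $r$ is \emph{rigid} if it is the first edge of a leg of $W'$ that ends in $A$, and \emph{free} otherwise.
A rigid edge is \emph{direct} if it is the whole leg, that is, if its end in $A$ has degree at least $4$.

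\begin{lemma}\label{apex}
Suppose that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $k\leq 3$;
\item[{\rm (b)}] no edge is direct;
\item[{\rm (c)}] exactly one edge $rz$ is direct, and the legs of all other rigid edges have length $3$ and end at $z$.
\end{itemize}
Then $W$ has a locally irregular colouring with colours $2$ and $3$,
unless $k=2$ and the component of $W$ containing $r$ is a cycle of length $2$ modulo $4$.
\end{lemma}

\begin{proof}
The isolated edges of $W'$ correspond to leaves of $W$ adjacent to $r$, and so occur only if $k\geq 3$.
Colour them arbitrarily. The rest of $W'$ is an admissible forest, which we colour by Lemma~\ref{forest}.
In the resulting colouring of $W$, all edges not incident with $r$ are safe.
We use three operations, each of which preserves this property.

\smallskip
\emph{Shifting.} Let $e_1,\ldots,e_p$, with $p\geq 2$, be a leg of $W'$ from a copy of $r$ to a vertex $z$.
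Each inner vertex in $A$ sees one colour, and each inner vertex in $B$ sees two.
We change the colours of $e_{p-1},e_{p-3},\ldots$.
Now each inner vertex in $A$ sees two colours and each inner vertex in $B$ sees one, so $e_2,\ldots,e_{p-1}$ are safe.
The edge $e_p$ keeps its colour $i$. It is safe because $d_i(z)\geq 3$, by (F1) if $z\in A$ and by (F3) if $z\in B$.
The edge $e_1$ changes colour if $z\in B$ and keeps it if $z\in A$.
In both cases its end in $A$ now has degree $1$ in the colour of $e_1$.

\smallskip
\emph{Gathering.} Given a colour $c$, we make all free edges have colour $c$.
A free edge either starts a leg ending in $B$, or lies in a component of $W'$ that is a path.
In the first case we shift the leg if necessary. In the second case we exchange the two colours on the path if necessary.
If both ends of the path are copies of $r$ and its end edges have different colours, we first change the colour of every second edge.
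The path has even length, so this makes the colours of its end edges equal, and its other edges stay safe as in a shift.
After gathering, the end $a\in A$ of each free edge has $d_c(a)\leq 2$, and the legs of the rigid edges are unchanged.

\smallskip
\emph{Turning.} Let $k\leq 3$, and consider a rigid edge whose leg ends at $z$.
Since $z$ has degree at least $4$, some component of $W'-z$ adjacent to $z$ contains no copy of $r$.
We exchange the two colours on this component, on the edge joining it to $z$, and on the leg.
The rigid edge changes colour, the other edges at $r$ do not, and $d_2(z)$ and $d_3(z)$ remain even.
By (F2), every neighbour of $z$ other than $r$ has odd degree in the colour of its edge to $z$, so these edges remain safe.
This also holds after gathering, as no inner vertex of a leg ending in $B$ is adjacent to $z$.

\smallskip
It remains to make the edges at $r$ safe. Suppose first that $k\geq 4$ and (c) holds.
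Let $c$ be the colour that $rz$ does not have. By (F1) and (F2), all other rigid edges have colour $c$.
Gather the free edges in $c$. Then $d_c(r)=k-1\geq 3$, while each neighbour joined to $r$ in colour $c$ has degree at most $2$
in this colour. In the colour of $rz$, the vertex $r$ has degree $1$ and $z$ has degree at least $4$.

Suppose that $k\geq 4$ and (b) holds. Let $c$ be the colour of at least half of the rigid edges, and gather the free edges in $c$.
Then $d_c(r)\geq k/2\geq 2$, and equality $d_c(r)=2$ is possible only if $k=4$ and all four edges are rigid.
So a colour that appears once or twice at $r$ appears only on rigid edges.
Shift the legs of the edges whose colour appears exactly twice at $r$. Now let $ra$ have colour $i$.
If $d_i(r)\geq 3$, then $d_i(a)\leq 2$. If $d_i(r)=2$, then $d_i(a)=1$. If $d_i(r)=1$, then $d_i(a)=2$. Hence $ra$ is safe.

Suppose that $k=3$. Choose $c$ and gather as in the previous case.
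At most one rigid edge does not have colour $c$, and we turn it.
Then $d_c(r)=3$, while $d_c(a)$ is even or equal to $1$ for every neighbour $a$ of $r$.

Finally, let $k\leq 2$. Initially the neighbours of $r$ have even degrees in both colours,
so we are done unless $k=2$ and the two edges at $r$ have the same colour.
If one of them is rigid, we turn it. If one of them lies in a path component of $W'$ that does not contain the other,
we exchange the colours on that path. Either way $r$ has degree $1$ in both colours, and its edges are safe.
If both edges start legs ending in $B$, we shift both legs. Then $r$ has degree $2$ in one colour,
in which both its neighbours have degree $1$.
In the only remaining case the two edges are the end edges of a path component of $W'$.
Consecutive pairs of edges of this path alternate in colour, so its length is $2$ modulo $4$.
This is the exception in the statement. $\Box$
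\end{proof}

\subsection{Construction}
We now prove Theorem~\ref{core}. We may assume that $H$ is connected and has an edge.
We write $d(v)$ for $d_H(v)$, and let $X$ be the set of vertices of $B$ of even degree.

If $|X|$ is even, let $W_0$ be a forest in $H^\circ$ whose set of odd-degree vertices is $X$.
Then all vertices of $B$ are settled, and the theorem follows from Observation~\ref{settled} and Lemma~\ref{forest}.
So assume that $|X|$ is odd.

Call a vertex $m\in B$ \emph{awkward} if $H$ contains a path $b\,a\,m\,a'$ with
$$d(a)=d(m)=2,\qquad d(b)\geq 3,\qquad d(a')\geq 4,\qquad ba'\notin E(H).$$
This path is determined by $m$. We call $b$ the \emph{anchor} of $m$, and the path $b\,a\,m$ its \emph{handle}.
The other vertices of $B$ are \emph{ordinary}. Anchors are ordinary, so there is at least one ordinary vertex.
We shall use the following consequence of the definition:
\begin{itemize}
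\item[$(\ast)$] a common neighbour of an awkward vertex and its anchor lies on the handle.
\end{itemize}

Suppose that there is only one ordinary vertex $r$. Let $W_0$ be the union of all handles.
It is a forest and it settles all awkward vertices. By $(\ast)$ it contains all edges of $H^\circ$ at $r$.
So no edge at $r$ lies outside its completion, and we finish as before.

Otherwise, choose an ordinary vertex $r$ and a component $Q$ of $H^\circ-N[r]$ so that $Q$ contains as many ordinary vertices as possible.
Let $A'$ be the set of neighbours of $r$ that have a neighbour in $Q$. It is non-empty, as $H^\circ$ is connected.
Let $Z$ be the set of ordinary vertices outside $Q$ other than $r$.

\begin{claim}\label{twins}
Every vertex of $Z$ is adjacent to every vertex of $A'$.
Every awkward vertex outside $Q$ has its anchor in $Z\cup\{r\}$.
\end{claim}

\begin{proof}
A vertex $z\in Z$ has no neighbour in $Q$. If it is not adjacent to some $a\in A'$,
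then $Q$, $a$ and $r$ lie in one component of $H^\circ-N[z]$, contrary to the choice of $r$ and $Q$.
If a handle $b\,a\,m$ has $b\in Q$, then $a$ is not adjacent to $r$, and so $a$ and $m$ lie in $Q$. $\Box$
\end{proof}

Let $M$ be the set of handles $r\,a\,m$ with $m\notin Q$.
Let $N$ be the set of neighbours of $r$ in $H^\circ$ that lie on none of these handles. Note that $A'\subseteq N$.
We build a tree $T\subseteq H^\circ-r$, starting from a spanning tree of $Q$.

\begin{itemize}
\item Let $Z=\emptyset$. By Claim~\ref{twins} and $(\ast)$, each vertex of $N$ has a neighbour in $Q$.
We attach it to such a neighbour as a leaf.
\item Let $Z\neq\emptyset$. Fix $a_0\in A'$. Add one edge from $a_0$ to $Q$, all edges from $a_0$ to $Z$,
and all handles anchored in $Z$. Each vertex of $N\setminus\{a_0\}$ has a neighbour that lies in $Z$ or is an awkward vertex anchored in $Z$.
For a vertex of $A'$ this follows from the first part of Claim~\ref{twins}, and for the others from its second part and $(\ast)$.
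We attach each vertex of $N\setminus\{a_0\}$ to such a neighbour as a leaf.
\end{itemize}

If $r$ is marked and $d(r)=3$, we also need some vertex of $N$ to be a leaf of $T$.
This fails only if $Z\neq\emptyset$, $N=\{a_0\}$ and $M$ consists of one handle $r\,a\,m$.
In that case let $a'$ be the other neighbour of $m$, and let $u\neq m$ be a neighbour of $a'$.
The vertex $a'$ is not adjacent to $r$, so neither $a'$ nor $u$ lies in $Q$.
Hence $u$ lies in $Z$ or is an awkward vertex anchored in $Z$. Thus $u$ belongs to $T$, while $a'$, $m$ and $a$ do not.
We add the path $u\,a'\,m\,a$ to $T$, remove the handle from $M$ and put $a$ into $N$.

In all cases, $T$ contains $N$ and all vertices of $B\setminus\{r\}$ except the $|M|$ awkward ends of the handles in $M$.
If $r$ is not marked, put $N_1=N$. If $r$ is marked, put $N_1=N\setminus\{a_1\}$ for some $a_1\in N$,
chosen to be a leaf of $T$ if $d(r)=3$. In both cases $|N_1|\equiv d(r)-|M| \pmod 2$.
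Moreover $r\in X$ exactly when $d(r)$ is even, and $|X|$ is odd, so
$$|X\cap V(T)|\equiv |X|-|M|-(d(r)+1)\equiv d(r)-|M| \pmod 2.$$
By Lemma~\ref{join} there is a forest $J\subseteq T$ whose set of odd-degree vertices is $N_1\cup(X\cap V(T))$.
Let $W_0$ consist of $J$, the handles in $M$, and the edges from $r$ to $N_1$.
All vertices of $A$ have even degree in $W_0$, and all vertices of $B\setminus\{r\}$ are settled.
Let $W$ be the completion of $W_0$. Then $W-r$ is a forest.

If $r$ is not marked, all its edges lie in $W$. If $r$ is marked, exactly two of them lie outside $W$,
namely $ra_1$ and the whisker $w$ at $r$. In this case we adjust $W$ as follows.
\begin{itemize}
\item[(M1)] If $d(r)\geq 4$, we add $w$ to $W$.
\item[(M2)] If $d(r)=3$ and $d(a_1)\geq 4$, we change nothing.
\item[(M3)] If $d(r)=3$ and $d(a_1)=2$, we add $w$ and $ra_1$ to $W$. Let $u$ be the other neighbour of $a_1$.
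If $a_1u$ is the only edge at $u$ outside $W$, we add it as well.
\end{itemize}
Note that if $d(r)=3$, then $a_1$ is a leaf of $T$ of even degree in $J$, so no edge at $a_1$ lies in $W_0$.
Hence $W-r$ is still a forest. Also $W$ is still admissible, because in (M1) and (M3) we have $d_W(r)\geq 3$.
We give colour $1$ to all edges outside $W$.

\subsection{Validity}
We first check the edges of colour $1$. If $r$ is not marked, they are safe by Observation~\ref{settled}.
If $r$ is marked, it remains to look at $r$ and $a_1$.
In (M1), $d_1(r)=1$ and $d_1(a_1)$ is even.
In (M2), $d_1(r)=2$, and the two neighbours of $r$ in colour $1$ have degrees $1$ and $d(a_1)\geq 4$ in this colour.
In (M3), $d_1(r)=0$, and either $d_1(a_1)=d_1(u)=0$, or $d_1(a_1)=1$ and $d_1(u)$ is odd and at least $3$.
So all edges of colour $1$ are safe, and (i) or (ii) holds wherever it is required.

\begin{claim}
The graph $W$ and the vertex $r$ satisfy {\rm (a)}, {\rm (b)} or {\rm (c)} of Lemma~\ref{apex}.
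\end{claim}

\begin{proof}
We may assume that $d_W(r)\geq 4$. Every neighbour of $r$ in $W$ other than $a_0$ is a leaf of $H$,
lies on a handle in $M$, or is a leaf of $T$. So it has degree at most $2$ in $W$.
Hence (b) holds unless $Z\neq\emptyset$ and $ra_0$ is direct. Assume this, and let $ra$ be another rigid edge.

An awkward vertex is settled, so it has degree $1$ in $W$ and cannot lie on the leg of $ra$.
Therefore this leg starts with $r\,a\,z$, where $z\in Z$ has degree $2$ in $W$. The next edge lies in $J\subseteq T$.
It does not lead to a vertex of $N\setminus\{a_0\}$, as the path would then return to $r$.
It does not lie on a handle, as the path would then reach an awkward vertex.
So it is the edge $za_0$, and (c) holds. $\Box$
\end{proof}

By Lemma~\ref{apex} the proof is complete, unless the component of $W$ containing $r$ is a cycle $C$ of length at least $6$.
In that case $d_W(r)=2$. For a marked $r$ we have $d_W(r)=1$ or $d_W(r)\geq 3$, so $r$ is not marked and $d(r)=2$.
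Every other vertex $b\in B$ on $C$ has $d_1(b)$ odd, and hence $d(b)\geq 3$.
We colour the admissible forest $W-V(C)$ by Lemma~\ref{forest}. It remains to colour $C$.
Let $a$ and $a'$ be the neighbours of $r$, with $d(a)\leq d(a')$.

If $d(a)\geq 4$, we give colour $1$ to all edges of $C$.
Then $d_1(r)=2$, while $d_1(a)$ and $d_1(a')$ are even and at least $4$.
At every other vertex of $C$, the degree in colour $1$ grows by $2$.

If $d(a')=2$, we give colour $1$ to the path $C-r$ and colour $2$ to $ra$ and $ra'$.
Then $d_2(r)=2$, and $a$ and $a'$ have degree $1$ in both colours.
At the inner vertices of $C-r$, the degree in colour $1$ grows by $2$, and so it is odd and at least $3$ at those in $B$.

Finally, let $d(a)=2$ and $d(a')\geq 4$, and let $b$ be the other neighbour of $a$.
We have $d(b)\geq 3$ and $r$ is ordinary, so $ba'$ is an edge of $H$.
It does not lie on $C$, and hence has colour $1$. We give colour $1$ to the path $C-r-a$, which joins $b$ to $a'$.
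We then give colour $2$ to $ra$ and $ab$, and colour $3$ to $ra'$ and $a'b$.
The degrees in colour $1$ do not change at $b$ and $a'$, and they grow by $2$ at the inner vertices of the path.
The two paths of length $2$ just coloured are components of their colour classes.

In each of the three cases all edges are safe, and (i) or (ii) holds wherever it is required.
This proves Theorem~\ref{core}. $\Box$

\section{Proofs of the main results}
\subsection{Proofs of Theorem~\ref{parity} and Corollary~\ref{chromatic}}
If all degrees in $A$ are even, then $G$ is almost even, and Theorem~\ref{core} applies.
Suppose that all degrees in $A$ are odd. Since $G$ has even size, the number of vertices of odd degree in $B$ is even.
Let $F\subseteq G$ be a forest whose odd-degree vertices are exactly these.
In $G-E(F)$ all degrees in $A$ are odd and all degrees in $B$ are even, so this graph is locally irregular.
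The forest $F$ is admissible and needs two more colours by Lemma~\ref{forest}. This proves Theorem~\ref{parity}.

For the corollary, apply Theorem~\ref{oddsize} to each component of odd size, using one colour in total,
and then apply Theorem~\ref{partite} to the remaining graph.
By Lemma~\ref{forest} and Theorem~\ref{parity},
$$\irr(G)\leq 1+2+3(\chi(G)-1)=3\chi(G).$$
The bound for planar graphs follows from the Four Colour Theorem. $\Box$

\subsection{Proof of Theorem~\ref{main}}
We may assume that $G$ is connected and, by Theorem~\ref{trees}, that it contains a cycle.
The fourth colour is used as follows.

\begin{claim}\label{stars}
Let $G_0$ be a bipartite graph in which every leaf in $A$ is adjacent to a branch vertex.
Then $G_0$ contains a forest $S$ of stars, each with at least two edges, such that $G_0-E(S)$ is almost even.
\end{claim}

\begin{proof}
Let $Y$ be the set of vertices of odd degree in $A$.
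As long as some $b\in B$ has at least two neighbours in $Y$, put all edges from $b$ to $Y$ into $S$,
and remove these neighbours from $Y$.
When this stops, no two vertices of $Y$ have a common neighbour, and no vertex of $Y$ is adjacent to the centre of a chosen star.
Now put into $S$ all edges at those vertices of $Y$ that have degree at least $3$.
All the chosen stars are vertex-disjoint and have at least two edges.

In $G_0-E(S)$, the only vertices of odd degree in $A$ are the leaves of $G_0$ that remain in $Y$.
Their neighbours are distinct and meet no edge of $S$, so they are still branch vertices. $\Box$
\end{proof}

The forest $S$ is locally irregular. Giving it colour $4$, and colouring $H=G_0-E(S)$ by Theorem~\ref{core},
we obtain $\irr(G_0)\leq 4$. If $A$ contains no leaf of $G$ adjacent to a vertex of degree $2$,
we may take $G_0=G$. This proves the second statement of the theorem.

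In general, as long as there is a leaf $q\in A$ whose neighbour $p$ has degree $2$, delete $p$ and $q$.
We say that the deleted path $a\,p\,q$ \emph{hangs} at its end $a\in A$.
Since $G$ contains a cycle, we arrive at a graph $G_0$ as in Claim~\ref{stars}, which we colour as above.

We now restore the deleted paths, working outwards from $G_0$.
At each step we take a vertex $a\in A$ that is already present and restore all the $j$ paths that hang at it.
The two edges of each path $a\,p\,q$ receive the same colour $i$, and $i$ is never used again at $q$.
Then $d_i(p)=2$ and $d_i(q)=1$, so both edges are safe provided that $d_i(a)\neq 2$.

If $j\neq 2$, we give all $j$ paths one colour that is absent at $a$.
Such a colour exists: colour $5$ is absent if $a$ lies in $G_0$, and otherwise $a$ has only one coloured edge.
If $j=2$ and two colours are absent at $a$, we give one to each path.
This covers all vertices outside $G_0$, all vertices of $G_0$ with $d_1(a)=0$,
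and all vertices satisfying (ii) in Theorem~\ref{core}, since these last miss colour $5$ and one of the colours $2$ and $3$.
In the remaining case $j=2$ and $a$ satisfies (i). We then give both paths colour $1$.
This raises $d_1(a)$ by $2$, to an even number that is at least $4$, and by (i) the old edges of colour $1$ at $a$ stay safe.

The degrees of the vertices of $B$ that are already present never change, so all edges are safe at the end.
Hence $\irr(G)\leq 5$. $\Box$

\section{Concluding remarks}
Conjecture~\ref{conj} remains open, also for bipartite graphs. Our proof shows where the two extra colours are spent.
The fifth is used only on pendant paths of length $2$, which suggests the following as the next step.

\begin{problem}
Does every decomposable bipartite graph $G$ satisfy $\irr(G)\leq 4$?
\end{problem}

For bipartite graphs of minimum degree at least $2$, the fourth colour class is a star forest,
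and its only purpose is to make the degrees in one vertex class even.
By Theorem~\ref{parity}, it is not needed if the size is even and the degrees in one class already have the same parity.

\begin{problem}
Does every bipartite graph $G$ with $\delta(G)\geq 2$ satisfy $\irr(G)\leq 3$?
\end{problem}

\end{document}
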